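\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\bf\large COMMUTATION RELATIONS and the Exact Limit on\\
MEASUREMENT ACCURACY in an Arbitrary Magnetic Field}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the commutation relations behind Feynman's derivation of the
homogeneous Maxwell equations are equivalent, up to signs, to one
statistical statement about position counters of finite accuracy. We then
determine the exact trade-off between the worst-case root mean square errors
of position and velocity for a charged particle in any smooth magnetic
field. It is given by a maximal shift of ground state energies, and measuring
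position first and momentum second is optimal. We deduce that magnetic fluxes
through loops fix the trade-off up to a constant factor, and that a uniform
field is the worst planar field of a given maximal strength. We also find
that every nonzero field in the plane degrades the accuracy, whereas a weak
localized field in three dimensions costs nothing at all.
\end{abstract}

\section{INTRODUCTION}

Feynman's derivation of the homogeneous Maxwell equations \cite{Dyson}, and
its version in the {\it discrete ordered calculus} (DOC) of Kauffman and
Noyes \cite{KN}, start from postulated relations between position and
velocity,
\begin{equation}\label{ccr}
[X_i,X_j]=0,\qquad [X_i,V_j]=i\kappa\,\delta_{ij}.
\end{equation}
Noyes \cite{Noyes} traced these to finite measurement accuracy. He examined
counters, charged plates and magnets, and concluded that position and
velocity can be measured in either order but not together. That argument
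leaves two gaps. First, the fact that order matters does not force the
commutator to take the form (\ref{ccr}), which Kauffman's later work
\cite{Kauffman} still postulates or generalizes algebraically. Second, the
argument examines particular devices and gives no value for the accuracy
that the best device could reach.

For a free particle the second gap has been closed. Extending work of Arthurs
and Kelly \cite{AK}, Appleby \cite{Appleby98,Appleby16} proved that the
worst-case root mean square errors of any joint measurement obey
$\Delta_X\Delta_P\ge\hbar/2$. Ozawa \cite{Ozawa} and Hall \cite{Hall} gave
state-dependent inequalities. Busch, Lahti and Werner
\cite{Werner04,BLW,Werner16} obtained sharp relations for errors defined by
transport distances, and showed that they coincide with the limits on state
preparation. Their method rests on translation symmetry in phase space.
Without symmetry, sharp relations can be computed by semidefinite
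programming in finite dimensions \cite{SRW}. None of this gives the optimum
in a non-uniform magnetic field. There the Hilbert space is infinite
dimensional, translation symmetry is lost, and the velocity components fail
to commute by an amount that varies from point to point. We know of no sharp
result for that case.

In this paper we close the first gap (Theorem 1) and then the second, for
Appleby's errors in an arbitrary field (Theorem 2). Theorems 3--5 make the
answer explicit. The field is external throughout.

\section{FROM A COUNTER OF FINITE ACCURACY TO THE COMMUTATION RELATIONS}

Let $X_1,\dots,X_d,V_1,\dots,V_d$ be self-adjoint operators, with no relation
assumed among them. Commutation of such operators will always mean
commutation of their unitary groups. A counter that measures $X_i$ to
accuracy $\sigma$ and reads $q$ acts by $g(X_i-q)$, where $g>0$ and $g^2$ is
the centered normal density of variance $\sigma^2$. If the reading is ignored, an
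observable $T$ measured afterwards is replaced by
\[
\Phi_i(T)=\int g(X_i-q)\,T\,g(X_i-q)\,dq
=\int e^{ikX_i}Te^{-ikX_i}\,\gamma(dk).
\]
Here $\gamma$ is the centered normal law of variance $1/4\sigma^2$, and the
second form follows from Plancherel's theorem.

Noyes speaks of a fixed discrepancy between the two orders of measurement.
We give this a statistical meaning, at one value of $\sigma$.

\head{Postulate.} {\it There is a probability law $\nu\ne\delta_0$ such that,
in every state, inserting counter $i$ convolves the distribution of $V_i$
with $\nu$. It leaves unchanged the distribution of each $X_j$, and of each
$V_j$ with $j\neq i$.}

\head{Theorem 1.} {\it The postulate holds if and only if the following are
true. Each $X_i$ commutes with every $X_j$ and with every $V_j$, $j\ne i$.
There are a number $\kappa>0$ and self-adjoint $S_i$ commuting with $X_i$ and
$V_i$, with $S_i^2=1$, such that
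\begin{equation}\label{weyl}
e^{-itV_i}e^{ikX_i}e^{itV_i}=e^{ik(X_i-t\kappa S_i)}\qquad(k,t\in\R).
\end{equation}
In that case $\nu$ is centered normal with variance $\kappa^2/4\sigma^2$.}

\head{Proof.} Drop the index $i$ and put $\alpha_k(T)=e^{ikX}Te^{-ikX}$.
Suppose $T\neq0$ is bounded and $\Phi(T)=cT$. Every matrix element $F(k)$ of
$\alpha_k(T)$ is bounded and satisfies $F*\gamma=cF$. Its Fourier transform
is therefore annihilated by $e^{-x^2/8\sigma^2}-c$. Hence
$c=e^{-r^2/8\sigma^2}$ for some $r\ge0$, and $F$, being bounded, is a linear
combination of $e^{\pm ikr}$. If $r=0$, then $T$ commutes with $X$. Taking
$T=e^{itX_j}$ and $T=e^{itV_j}$, $j\neq i$, gives the first assertion. If $r>0$, then
$T=T_++T_-$ with $\alpha_k(T_\pm)=e^{\pm ikr}T_\pm$.

Now take $T=U(t)=e^{itV}$, for which $c$ is the characteristic function
$\hat\nu(t)$. This defines a continuous function $r(t)$. Suppose $r(t)>0$.
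Since $\alpha_k(U)$ is unitary for every $k$, comparing frequencies gives
\[
U_+^*U_-=U_+U_-^*=0,\qquad U_+^*U_++U_-^*U_-=1 .
\]
So $E_\pm=U_\pm^*U_\pm$ are complementary projections commuting with $X$, and
$U^*\alpha_k(U)=e^{ikr(E_+-E_-)}$. Thus for every $t$
\[
U(t)^*XU(t)=X+Z(t),\qquad Z(t)^2=r(t)^2,
\]
where $Z(t)$ is self-adjoint and commutes with $X$.

The group law gives $Z(2t)=Z(t)+Z'$ with $Z'=U(t)^*Z(t)U(t)$. The operator
$Z'$ commutes with $X$ and with $X+Z(t)$, hence with $Z(t)$. Both $Z'$ and
$Z(t)$ have eigenvalues $\pm r(t)$, and the square of their sum is a scalar.
So either $r(2t)=0$, or $Z'=Z(t)$ and $r(2t)=2r(t)$.

The zeros of $r$ are the solutions of $\hat\nu=1$. They form a closed
subgroup of $\R$, which is proper because $\nu\ne\delta_0$. If it had a least
positive element $t_0$, then $r(2t)=2r(t)$ for $0<t<t_0/2$, and continuity
would give $r(t_0/2)=0$, a contradiction. Hence $Z(2t)=2Z(t)$ and $U(t)$
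commutes with $Z(t)$, for all $t$.

It follows that $Z(1)=2^nZ(2^{-n})$ commutes with every $U(2^{-n})$, hence
with $V$. Put $\kappa=r(1)$ and $S=-Z(1)/\kappa$. Then (\ref{weyl}) holds for
dyadic $t$, and for all $t$ by continuity. Conversely, averaging
(\ref{weyl}) over $\gamma$ gives
$\Phi(U(t))=e^{-\kappa^2t^2/8\sigma^2}U(t)$, which yields the postulate and
the form of $\nu$. \done

Equation (\ref{weyl}) is the integrated form of $[X_i,V_i]=i\kappa S_i$. The
counter cannot fix the sign, since the postulate survives $V_i\to-V_i$. A
pair of charged plates can. An impulse $e^{ikX_i}$ changes $V_i$ by
$k\kappa S_i$, so $S_i=1$ exactly when a forward push never lowers the mean
velocity. With that proviso we have (\ref{ccr}), the starting point of
\cite{Dyson,KN}.

From now on we use the usual scalar realization of (\ref{ccr}) on
$L^2(\R^d)$, in units with $\kappa=\hbar/m=1$ and $e/\hbar=1$:
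\[
V_j=-iD_j,\quad D=\nabla-iA,\quad
[V_j,V_k]=iB_{jk}=i(\partial_jA_k-\partial_kA_j).
\]
The vector potential $A$ is real and smooth, and otherwise arbitrary.

\section{OPTIMAL MEASUREMENT OF A CHARGED PARTICLE}

A {\it joint measurement} is an isometry $I$ of $L^2(\R^d)$ into a separable
Hilbert space carrying $2d$ commuting self-adjoint pointers $Q_j,Y_j$, which
report position and velocity. By Naimark's theorem this includes every
positive operator valued measure on $\R^{2d}$. We assume neither
unbiasedness nor covariance. With $N_j=Y_jI-IV_j$ and $N'_j=Q_jI-IX_j$,
Appleby's errors are
\[
\Delta_V^2=\sup_\psi\sum_j\|N_j\psi\|^2,\qquad
\Delta_X^2=\sup_\psi\sum_j\|N'_j\psi\|^2 .
\]
The suprema run over unit vectors in $C_c^\infty(\R^d)$, or in
$C_c^\infty(\Omega)$ for a particle confined to an open set $\Omega$. An
error is infinite if some $I\psi$ is outside the domain of the pointer. We
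seek the gauge invariant function
\[
M(b)=\inf\{\Delta_V^2:\ \Delta_X^2\le b\},\qquad 0<b\le\infty .
\]
For $b=\infty$ only the velocity is measured, and all terms referring to
position are omitted below.

The first device we need is a general position counter. A {\it counter} on
$\Omega$ consists of a $\sigma$-finite measure space $\Xi$ of outcomes, a
reading $q:\Xi\to\R^d$, and a $C^1$ map $u:\Omega\to L^2(\Xi)$ with
$\|u(x)\|=1$. On outcome $\xi$ it multiplies the wave function by
$\overline{u(x,\xi)}$. Put
\[
e_u(x)=\|Du(x)\|^2,\qquad
R_u(x)=\int_\Xi|x-q(\xi)|^2|u(x,\xi)|^2d\xi .
\]
Since $\mathrm{Re}\langle u,D_ju\rangle=0$, every real function $\phi$
satisfies
\begin{equation}\label{prod}
\|D(\phi u)\|^2=|\nabla\phi|^2+\phi^2e_u .
\end{equation}
A {\it sequential measurement} is a counter followed by a sharp measurement
of $-i\nabla$, as by time of flight once the field is removed. Related
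descriptions by vector-valued functions are familiar for covariant
observables \cite{Holevo} and for connections induced from a trivial bundle
\cite{NR}.

\head{Lemma.} {\it (a) A sequential measurement has
$\Delta_V^2\le\sup e_u$ and $\Delta_X^2\le\sup R_u$.

(b) Take any joint measurement on $\Omega$ with $\Delta_V<\infty$, a compact
$C\subset\Omega$, and $\delta>0$. There is a counter on a neighborhood of $C$
with $e_u\le\Delta_V^2+\delta$ and $R_u\le\Delta_X^2+\delta$ on $C$.}

\head{Proof.} (a) Here $I\psi=\bar u\psi\in L^2(\R^d\times\Xi)$,
$Y=-i\nabla$ and $Q=q(\xi)$. Hence $N_j\psi=-i\,\overline{D_ju}\,\psi$ and
$N_j'\psi=(q_j-x_j)\bar u\psi$.

(b) Let $k\in C_c^\infty$ have unit norm and support in the ball of radius
$\epsilon$ about $0$. Put $k_x(y)=k(y-x)$ and
\[
w(x)=e^{iY\cdot x}Ik_x .
\]
The map $x\mapsto Ik_x$ is $C^1$. It is also continuous in the graph norm of
$Y_j$, because $Y_jIk_x=IV_jk_x+N_jk_x$ and $N_j$ is bounded. So $w$ is a
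$C^1$ family of unit vectors. Using
$\partial k_x/\partial x_j=-i(V_j+A_j(X))k_x$, we find
\begin{align*}
(\partial_j+iA_j(x))w&=ie^{iY\cdot x}
\big[N_jk_x+I(A_j(x)-A_j(X))k_x\big],\\
(Q_j-x_j)w&=e^{iY\cdot x}\big[N'_jk_x+I(X_j-x_j)k_x\big].
\end{align*}
The second term in each bracket is $O(\epsilon)$ uniformly on $C$. By the
spectral theorem we may realize the pointer space as $L^2(\Xi)$, with $Q$
acting as multiplication by a function $q$. Take $u=\bar w$ and $\epsilon$
small. \done

The second device is a {\it trap}. This is an open set $\Omega$ with hard
walls, a continuous real potential $W$ on $\Omega$, and a continuous
stiffness $s\ge0$ on $\Omega$. Write
\[
\lambda(A,W)=\inf\Big\{\int|D\psi|^2+W|\psi|^2:\
\psi\in C_c^\infty(\Omega),\ \|\psi\|=1\Big\}
\]
for the ground state energy. We require $\lambda(0,W)>-\infty$.

\head{Theorem 2.} {\it For every smooth $A$ on $\R^d$ and every
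$0<b\le\infty$,
\begin{equation}\label{main}
M(b)=\sup_{\rm traps}\Big[\inf_{q\in\R^d}
\lambda\big(A,\,W+s\,(|x-q|^2-b)\big)-\lambda(0,W)\Big].
\end{equation}
If this is finite, then for every $\delta>0$ there is a counter on $\R^d$
with $e_u\le M(b)+\delta$ and $R_u\le b$. Thus sequential measurements are
optimal. In particular,
$M(\infty)=\sup\,[\lambda(A,W)-\lambda(0,W)]$ is the largest diamagnetic
shift that the field produces in any trap.}

\head{Proof.} Call the right side of (\ref{main}) $a$.

{\it Step 1: no measurement does better.} Fix a trap and put
$W_q=W+s(|x-q|^2-b)$. We may assume $\inf_q\lambda(A,W_q)>-\infty$. Take a
real $\phi\in C_c^\infty(\Omega)$ and a counter near its support, with $R_u$
bounded there. For almost every $\xi$, the function $\phi\,u(\cdot,\xi)$ is
in $H^1$ and has compact support in $\Omega$. It is therefore a valid trial
function for $\lambda(A,W_{q(\xi)})$. Integrating over $\xi$ and using
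(\ref{prod}) gives
\begin{equation}\label{key}
\int_\Xi\lambda(A,W_{q(\xi)})\,\|\phi\,u(\cdot,\xi)\|^2d\xi
\le\int|\nabla\phi|^2+\phi^2\big(W+e_u+s(R_u-b)\big).
\end{equation}
Given a measurement with $\Delta_X^2\le b$ and $\Delta_V<\infty$, insert the
counters of part (b) of the Lemma and let $\delta\to0$. For $\|\phi\|=1$ we
get
\[
\inf_q\lambda(A,W_q)\le\Delta_V^2+\int|\nabla\phi|^2+W\phi^2 .
\]
Minimizing over $\phi$ shows that $M(b)\ge a$.

{\it Step 2: a counter on a cube.} Suppose $a<\infty$. Fix $\delta>0$ and a
closed cube $C$. Finite families of smooth functions $f_\alpha$ and points
$q_\alpha$ give pairs of continuous functions on $C$,
\begin{equation}\label{cone}
\Big(\sum_\alpha\big(|Df_\alpha|^2-(a+\delta)|f_\alpha|^2\big),\ \
\sum_\alpha(|x-q_\alpha|^2-b)|f_\alpha|^2\Big).
\end{equation}
These pairs form a convex cone. We claim that for some pair both entries are
strictly negative on all of $C$.

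If not, the Hahn--Banach and Riesz theorems give finite positive measures
$\mu,\mu'$ on $C$, not both zero, such that for all smooth $f$ and all $q$
\begin{equation}\label{sep}
\int\big(|Df|^2-(a+\delta)|f|^2\big)d\mu
+\int(|x-q|^2-b)|f|^2d\mu'\ge0 .
\end{equation}
Here $\mu\ne0$. Otherwise we could take $q$ in the support of $\mu'$ and $f$
supported within $\sqrt b/2$ of $q$, and violate (\ref{sep}).

We now smooth the measures. Translating both by $y$, with $|y|\le\epsilon$,
preserves (\ref{sep}) if $A(x)$ is replaced by $A(x-y)$. With $L$ a Lipschitz
constant for $A$ near $C$,
\[
|\nabla f-iA(x-y)f|^2\le(1+\epsilon)|Df|^2+(\epsilon+\epsilon^2)L^2|f|^2 .
\]
Divide by $1+\epsilon$ and average over $y$ with a smooth mollifier. For
small $\epsilon$ we obtain $\rho,\rho'\in C_c^\infty(\R^d)$, both nonnegative
and $\rho\not\equiv0$, with
\begin{equation}\label{smooth}
\int\rho\,|Df|^2+\rho'(|x-q|^2-b)|f|^2\ge(a+\delta/2)\int\rho\,|f|^2
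\end{equation}
for all $f$ and $q$.

Define a trap by
\[
\Omega=\{\rho>0\},\qquad W=\frac{\nabla^2\sqrt\rho}{\sqrt\rho},\qquad
s=\frac{\rho'}{\rho}.
\]
For $\psi=\sqrt\rho\,f\in C_c^\infty(\Omega)$, integration by parts gives
\begin{equation}\label{gs}
\int|D\psi|^2+W|\psi|^2=\int\rho\,|Df|^2 .
\end{equation}
So (\ref{smooth}) says that $\lambda(A,W_q)\ge a+\delta/2$ for every $q$.

On the other hand $\lambda(0,W)=0$. It is nonnegative by (\ref{gs}) with
$A=0$. For the reverse inequality take $f=h(\rho/t)$ on $\Omega$, where $h$
is smooth, $h=0$ below $1$ and $h=1$ above $2$. A nonnegative function in
$C_c^\infty$ obeys $|\nabla\rho|^2\le\text{const}\cdot\rho$. Hence
$\int\rho|\nabla f|^2$ is at most a constant times the volume of
$\{0<\rho\le2t\}$. This tends to $0$ with $t$, while
$\int\rho f^2\to\int\rho>0$.

For this trap the bracket in (\ref{main}) exceeds $a$. That is impossible,
and the claim follows.

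For a family making (\ref{cone}) strictly negative,
$n=\sum|f_\alpha|^2$ is positive on $C$. Put $u_\alpha=f_\alpha/\sqrt n$,
with readings $q_\alpha$. By (\ref{prod}),
\begin{equation}\label{norm}
e_u=\frac1n\Big(\sum_\alpha|Df_\alpha|^2-|\nabla\sqrt n|^2\Big).
\end{equation}
Thus $e_u\le a+\delta$ and $R_u\le b$ on $C$.

{\it Step 3: gluing.} We use the standard localization argument
\cite[Sec.~3.1]{CFKS}. Choose a locally finite family of real
$\chi_m\in C_c^\infty$ with $\sum\chi_m^2=1$ and
$\sum|\nabla\chi_m|^2\le\delta$. A dilated periodic partition of unity will
do. Let $u_m$ be a counter from Step 2 on a cube containing the support of
$\chi_m$, and put $u=\bigoplus_m\chi_mu_m$. By (\ref{prod}),
$e_u\le a+2\delta$ everywhere, and $R_u\le b$. Part (a) of the Lemma now gives
$M(b)\le a$. \done

\section{THE COST OF A MAGNETIC FIELD}

We use the diamagnetic inequality $|D\psi|\ge|\nabla|\psi||$
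\cite[Thm.~7.21]{LL}. The trap with $\Omega=\R^d$, $W=0$ and constant $s$
then gives $M(b)\ge d\sqrt s-sb$. Optimizing $s$ recovers Appleby's bound,
\begin{equation}\label{free}
M(b)\ge d^2/4b .
\end{equation}
We now ask how much the field adds. Let $g_b>0$ be the function on $\R^d$
whose square is the centered normal density of variance $b/d$ in each
coordinate. Then $\int|x|^2g_b^2=b$ and $\int|\nabla g_b|^2=d^2/4b$.

Suppose first that we know only the maximal strength of the field.

\head{Theorem 3.} {\it Suppose the matrix $B(x)$ has operator norm at most
$B_0$ everywhere, and put $\beta=\min(b,d/B_0)$. Then
\[
M(b)\le\frac{d^2}{4\beta}+\frac{B_0^2\beta}{4}.
\]
In the plane, equality holds for every $b$ when the field is uniform of
strength $B_0$.}

\head{Proof.} Let $\theta_q(x)$ be the integral of $A$ along the segment
from $q$ to $x$. Then
\begin{equation}\label{poin}
(A-\nabla\theta_q)_k(x)=\sum_j\int_0^1t\,(x-q)_j\,B_{jk}(q+t(x-q))\,dt ,
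\end{equation}
so $|A-\nabla\theta_q|\le B_0|x-q|/2$. The counter
$u(x,q)=g_\beta(x-q)e^{i\theta_q(x)}$ has $R_u=\beta$ and
$e_u\le d^2/4\beta+B_0^2\beta/4$.

For the uniform planar field and constant $s$, the Fock--Darwin ground state
energy is $\lambda(A,s|x-q|^2)=2\sqrt{s+B_0^2/4}$. Taking $W=0$ and
$s=\beta^{-2}-B_0^2/4$ in (\ref{main}) gives the matching lower bound. \done

With $b=\infty$, Theorems 2 and 3 give $\lambda(A,W)\le\lambda(0,W)+B_0$ for
every planar trap. For a uniform field this is Lieb's inequality
\cite[Appendix]{AHS}. Leschke, Ruder and Warzel \cite{LRW} used the gauge
(\ref{poin}) to treat non-uniform fields for certain potentials.

The strength of the field is not what really controls the error, however.
Define
\[
\omega=\sup_\Gamma\ \frac{\dist\big(\oint_\Gamma A,\ 2\pi\Z\big)}{|\Gamma|},
\]
where $\Gamma$ runs over closed piecewise smooth curves and $|\Gamma|$ is
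length. Similar ratios occur in eigenvalue bounds for magnetic Laplacians
\cite{CS}.

\head{Theorem 4.} {\it For $d=2,3$ and every smooth field,
\[
\max\Big(\frac{d^2}{4b},\ \omega^2\Big)\le M(b)\le\frac{d^2}{4b}+23\,\omega^2 .
\]
Moreover, for a particle confined to $\Omega$, every joint measurement has
$\Delta_V\ge\dist(\oint_\Gamma A,2\pi\Z)/|\Gamma|$ for each loop $\Gamma$ in
$\Omega$.}

\head{Proof.} Take a counter from part (b) of the Lemma near $\Gamma$, and
parametrize $\Gamma$ by arc length. The path
$t\mapsto\exp(-i\int_0^tA\cdot d\Gamma)\,u(\Gamma(t))$ lies on the unit
sphere and has speed at most $(\Delta_V^2+\delta)^{1/2}$. Its endpoints
differ by the factor $\exp(-i\oint A)$, so their spherical distance is
$\dist(\oint A,2\pi\Z)$. With (\ref{free}), this proves the lower bounds.

For the upper bound we may assume $0<\omega<\infty$, since $\omega=0$ means
$B=0$. Work in an open ball with center $q$ and radius $r=\pi/4\omega$.
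Shrink a loop of length less than $4r$ to $q$ by scaling. Its flux varies
continuously and never equals $\pm\pi$, because $4r\omega=\pi$. Hence
$|\oint_\Gamma A|\le\omega|\Gamma|$ for such loops.

A longer loop can be cut into at most $|\Gamma|/2r+1$ arcs of length at most
$2r$. Joining their ends to $q$ produces loops of length less than $4r$. So
every loop in the ball satisfies
\[
\Big|\oint_\Gamma A\Big|\le\omega(2|\Gamma|+2r)\le\tfrac52\,\omega|\Gamma| .
\]

Let $\theta(x)$ be the infimum of
$\int_\Gamma A+\frac52\omega|\Gamma|$ over paths from $q$ to $x$ in the ball.
It is finite by the last inequality. Extending paths by short segments shows
that $\theta$ is locally Lipschitz, with
$|\nabla\theta-A|\le\frac52\omega$ almost everywhere. Mollifying gives a
smooth $\theta_q$ with $|\nabla\theta_q-A|\le\frac52\omega+\delta$ on any
prescribed compact subset of the ball.

For $d=2,3$ the lowest Dirichlet eigenvalue of the ball is at most
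$\pi^2/r^2=16\omega^2$. Choose a real normalized $h\in C_c^\infty(\{|x|<r\})$
with $\int|\nabla h|^2\le16\omega^2+\delta$. Put
$f_q=h(x-q)e^{i\theta_q(x)}$ for $q$ in a cubic lattice, and normalize as in
(\ref{norm}). As the lattice spacing tends to zero, the Riemann sums over $q$
converge uniformly in $x$. Since $16+25/4<23$, small $\delta$ and a fine
lattice give $e_u\le23\omega^2$.

Finally take the tensor product of $u$ with $g_b(x-q')$, and use $q'$ as the
reading. This counter has $R=b$. It adds exactly $d^2/4b$ to $e_u$, because
$\int g_b\nabla g_b=0$. \done

As an example, confine a planar particle to the exterior of a solenoid of
radius $\ell$ and flux $2\pi\alpha$. There $A=\alpha\nabla\vartheta$, with
$\vartheta$ the polar angle. Circles give
$\Delta_V\ge\dist(\alpha,\Z)/\ell$. The one-outcome counter
$u=e^{im\vartheta}$, with $m$ an integer nearest $\alpha$, attains this
value. So the optimum is exactly
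\[
\Delta_V=\dist(\alpha,\Z)/\ell .
\]
Yet $V_1$ and $V_2$ commute on all the states considered, so a bound built
from the expectation of their commutator sees nothing. Reeh \cite{Reeh}
observed the related failure of the Weyl relations around a solenoid.

It is natural to expect that any field spoils the free particle value
(\ref{free}). This turns out to depend on the dimension.

\head{Theorem 5.} {\it Let $0<b<\infty$.

(a) If $d=2$ and $B\not\equiv0$, then $M(b)>1/b$.

(b) If $d=3$, and in some gauge
\begin{equation}\label{hardy}
|A(x)|^2\le\frac1{4(|x|^2+b/3)}\quad\hbox{for all }x,
\end{equation}
then $M(b)=9/4b$, and a sequential measurement attains this value. In
particular this holds if $|B|\le B_0$, $B$ vanishes for $|x|>\ell$, and
$B_0^2\ell^2(\ell^2+b/3)\le1$.}

\head{Proof.} (a) Put $s=b^{-2}$ and $\Lambda(q)=\lambda(A,s|x-q|^2)$ on
$\R^2$. The diamagnetic inequality gives $\Lambda(q)\ge2/b$. The potential is
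confining, so there is a smooth ground state $\psi$. If equality held,
$|\psi|$ would be the oscillator ground state, which has no zeros. Then
$\psi=|\psi|e^{i\theta}$ with $\int|\psi|^2|\nabla\theta-A|^2=0$, forcing
$B\equiv0$. So $\Lambda>2/b$ everywhere.

The function $\Lambda(q)-s|q|^2$ is finite and concave, hence continuous.
Therefore $\Lambda-2/b\ge c>0$ on the disk $|q|\le1+2\sqrt b$.

Suppose $M(b)\le1/b$. Theorem 2 supplies counters with $e_u\le1/b+\delta$ and
$R_u\le b$. By Chebyshev's inequality, readings with $|q-x|\le2\sqrt b$ carry
at least $3/4$ of the weight $|u(x,\cdot)|^2$. For $\phi=1$ on the unit disk,
(\ref{key}) with $W=0$ then gives
\[
\tfrac34\pi c\le\int|\nabla\phi|^2+\delta\int\phi^2 .
\]
In the plane, logarithmic cutoffs make $\int|\nabla\phi|^2$ as small as we
please. Fixing such a $\phi$ and letting $\delta\to0$ gives a contradiction.

(b) Write $\sigma^2=b/3$, $g=g_b$, $r=|x|$, and define
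\[
n(x)=\int\frac{g(x-q)^2}{|q|}\,dq=\frac{\operatorname{erf}(r/\sqrt2\sigma)}{r},
\qquad u(x,q)=\frac{g(x-q)}{\sqrt{|q|\,n(x)}} .
\]
Put $p=-\sigma^2\nabla^2n/n=4\pi\sigma^2g^2/n>0$. Differentiating the error
function gives $(rn)'=pn$, that is, $n'/n=-(1-p)/r$. Since $n$ is
decreasing, $p\le1$.

The identity $|x|^2g^2=3\sigma^2g^2+\sigma^4\nabla^2(g^2)$ gives
\[
R_u=(3-p)\sigma^2\le b .
\]
Next, $|\nabla g|^2=|x|^2g^2/4\sigma^4$. So (\ref{norm}), with $A=0$ and the
sum replaced by an integral, gives
\[
\|\nabla u\|^2=\frac{R_u}{4\sigma^4}-\frac{|\nabla n|^2}{4n^2}
=\frac3{4\sigma^2}-\frac14\Big[\frac p{\sigma^2}+\frac{(1-p)^2}{r^2}\Big].
\]
By $p\ge p^2$ and the Cauchy--Schwarz inequality, the square bracket is at
least $1/(\sigma^2+r^2)$. Because $u$ is real, $e_u=\|\nabla u\|^2+|A|^2$.
Thus (\ref{hardy}) gives $e_u\le3/4\sigma^2=9/4b$, which matches
(\ref{free}).

For the last assertion use the gauge (\ref{poin}) with $q=0$. There
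$|A|\le\frac12B_0\min(r,\ell^2/r)$, and the stated condition implies
(\ref{hardy}). \done

The weight $1/|q|$ is Stein's harmonic prior \cite{Stein}, and the split
between two and three dimensions is the one Brown \cite{Brown} related to
recurrence in classical estimation. Shrinkage has also been applied to
quantum sensing \cite{SSA}. Here it leaves unused accuracy at every point,
and a weak field can be paid for out of that reserve.

Part (a) also shows that limits on measurement and on preparation need not
agree in a non-uniform field. Let $B\not\equiv0$ have compact support in the plane.
Among states of position variance at most $b$, the infimum of the velocity
variance is still $1/b$, as truncated Gaussians far from the field show.
Yet $M(b)>1/b$.

\section{FROM EXTERNAL FIELDS TO DISCRETE STEPS AND SOURCES}

Theorems 2--5 hold unchanged for a particle with spin, and hence for the
kinetic momentum of a Dirac wave function, if no restriction to positive
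energies is imposed. One fixes the spin state in part (b) of the Lemma and
leaves the spin alone in part (a).

Several questions remain. We have not determined the sharp constant of
Theorem 3 in three dimensions; the supremum of $M(\infty)/B_0$ lies between
$1$ and $3/2$. We have not treated the transport errors of \cite{BLW}.
Theorem 1 supplies the relations that the DOC derivation assumes, but it does
not construct a discrete time evolution that obeys them. Finally, the source
terms and the finite quantum electrodynamics envisaged in \cite{Noyes} require
a field that responds to the particle, and nothing above derives them.

\end{document}
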